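\documentclass[10pt, leqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Mob}{\mathrm{Mob}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bfc}{\mathbin{{\boxplus}{\boxplus}}}

\title{The bi-free L\'{e}vy-Hin\v{c}in formula from a separating hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gu, Huang, and Mingo which describes the compactly supported bi-free infinitely divisible distributions on the plane, both by their cumulants and by a L\'{e}vy-Hin\v{c}in formula. Convolution roots are obtained from a minimum principle and the separation theorem in a finite-dimensional space. No Fock space model, Cauchy transform, or weak convergence of measures is involved. The proof also shows that two conditions in the original statement can be omitted.
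\end{abstract}

\maketitle

\section{Introduction}

The classical L\'{e}vy-Hin\v{c}in formula describes the probability measures which have convolution roots of every order. For the free convolution $\boxplus$ of compactly supported measures on $\R$, the corresponding description is due to Voiculescu \cite{V86}, and a combinatorial account is given in \cite[Lecture 13]{NS06}. Voiculescu's later theory of pairs of faces \cite{V14} provides a convolution $\bfc$ of compactly supported probability measures on $\R^2$. Gu, Huang, and Mingo \cite[Theorem 3.10]{GHM} proved that three properties of such a measure are equivalent: it is $\bfc$-infinitely divisible, its cumulants are conditionally positive semi-definite and conditionally bounded, and its $\mathcal{R}$-transform has an integral representation of L\'{e}vy-Hin\v{c}in type.

The main difficulty is to construct the roots. In \cite{GHM} they are distributions of left and right operators on a full Fock space. One has to show that these operators commute, invoke their bi-freeness over orthogonal subspaces, and compute their cumulants by a limit theorem for triangular arrays. The other implications use a support estimate from the one-variable theory, a two-parameter moment theorem, and a truncation of the representing measure. Gao \cite{G15} extended the Fock space method to non-commuting variables. Huang and Wang \cite{HW16} gave an analytic treatment, continued in \cite{HHW17}, which also covers unbounded supports. It rests on continuity theorems for the two-variable Cauchy and $\mathcal{R}$-transforms and on the limit theorems of Bercovici and Pata. Gerhold \cite{Ge21} proved a Schoenberg correspondence for states on $*$-algebras which covers bi-freeness, by reducing it to Sch\"{u}rmann's correspondence for $*$-bialgebras.

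The proof given here needs none of these results. We regard the cumulants as a linear functional $\kappa$ on polynomials, and deduce from the integral representation that $\kappa(p) \geq 0$ whenever $p \geq 0$ and $p(0,0) = 0$. By the separation theorem, such a functional is, in each bounded degree, a limit of positive combinations of point evaluations. For those, positivity of the associated moments is the Poisson limit theorem. The drift, the Gaussian part, and the small jumps are thus handled together, and no approximation of them has to be written down. A single Hilbert space lemma then supplies the roots, the representing measures, and conditional boundedness. From bi-free probability we use only that $\bfc$ is an operation on measures and that the cumulants linearize it. As a by-product, conditional boundedness turns out to follow from conditional positive semi-definiteness, and the variances need not be assumed positive.

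Several ingredients are borrowed. The inequality above is the ``almost positivity'', or positive maximum principle, of von Waldenfels and Courr\`{e}ge in classical probability, where multiplication by $s^2+t^2$ is also a standard device (see \cite{W69, AL20}). The duality between non-negative polynomials and point evaluations is familiar from the work of M.~Riesz and Haviland on the moment problem. The bi-free Poisson limit is in \cite[Example 3.13]{GHM}, and its use to prove positivity is in \cite[Section 2]{G18}. Approximation of infinitely divisible laws by compound Poisson laws appears in \cite{HW16} and in \cite[Theorem 3.5]{G18}, where the approximating laws are built from the roots. Finally, we follow \cite{GHM} in recovering the cumulants from the moments of the roots, and in obtaining the mixed representing measure from a spectral measure. What is new here, to our knowledge, is the passage from the integral representation to the roots through the minimum principle and separation.

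Section 2 recalls the cumulants and proves the Hilbert space lemma. Section 3 contains the separation argument and the proof of the theorem.

\section{Preliminaries}

\subsection{Bi-free convolution and bi-free cumulants}

Let $\Pc$ be the set of compactly supported Borel probability measures on $\R^2$. We write $\zero = (0,0)$, and $\C_0[s,t]$ for the polynomials in $\C[s,t]$ which vanish at $\zero$. A real $2$-sequence $\psi = \{\psi_{m,n}\}$ is identified with the linear functional given by $\psi(s^mt^n) = \psi_{m,n}$. Its domain is $\C[s,t]$ or $\C_0[s,t]$, according to whether the index $(0,0)$ is included. For $\pi$ in the lattice $\NC(m+n)$ of non-crossing partitions, put
$$\psi_\pi = \prod_{V \in \pi}\psi_{|V \cap [m]|,\,|V \setminus [m]|},\qquad [m] = \{1, \dots, m\}.$$
To each real $2$-sequence $\psi$ on $\C_0[s,t]$ we associate the $2$-sequence $\widehat{\psi}$ on $\C[s,t]$ given by
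\begin{equation}\label{MC}
\widehat{\psi}_{0,0} = 1,\qquad \widehat{\psi}_{m,n} = \sum_{\pi \in \NC(m+n)}\psi_\pi .
\end{equation}
M\"{o}bius inversion \cite[Lectures 10, 11]{NS06} recovers $\psi$ from $\widehat{\psi}$:
\begin{equation}\label{CM}
\psi_{m,n} = \sum_{\pi \in \NC(m+n)}\Mob(\pi, 1_{m+n})\,\widehat{\psi}_\pi .
\end{equation}

The \emph{bi-free cumulants} of $\mu \in \Pc$ form the unique $2$-sequence $\kappa^\mu$ such that $\widehat{\kappa^\mu}(q) = \int q\,d\mu$ for all $q \in \C[s,t]$. This is the definition of \cite{MN15, CNS15} for $m$ left entries followed by $n$ right entries. (The partitions used there come from $\NC(m+n)$ by reversing the last $n$ points, which does not change $\psi_\pi$.) The numbers $\kappa^\mu_{m,0}$ and $\kappa^\mu_{0,n}$ are the free cumulants of the two marginals, and $\kappa^\mu$ determines $\mu$ by the Weierstrass theorem.

The convolution $\mu \bfc \nu$ is the distribution of the sum of two bi-free pairs of commuting self-adjoint variables with distributions $\mu$ and $\nu$. All we need to know about it is that
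\begin{equation}\label{add}
\mu \bfc \nu \in \Pc \quad\text{and}\quad \kappa^{\mu \bfc \nu} = \kappa^\mu + \kappa^\nu \qquad\text{for } \mu, \nu \in \Pc;
\end{equation}
see \cite[Sections 4, 5]{V14} and \cite{CNS15}. As in \cite{GHM}, a measure $\mu \in \Pc$ is \emph{$\bfc$-infinitely divisible} if for each $N \geq 1$ it is the $N$-fold convolution $\mu_N^{\bfc N}$ of some $\mu_N \in \Pc$.

Both $|\NC(k)|$ and $|\Mob(\pi, 1_k)|$ are at most $4^k$ \cite[Lecture 13]{NS06}. Hence, if $\mu$ is supported in $[-r,r]^2$, then \eqref{CM} gives
\begin{equation}\label{growth}
|\kappa^\mu_{m,n}| \leq L^{m+n},\qquad L = 16r.
\end{equation}
In particular, the \emph{bi-free $\mathcal{R}$-transform} $\mathcal{R}_\mu(z,w) = \sum_{m+n \geq 1}\kappa^\mu_{m,n}z^mw^n$ converges near $\zero$.

\subsection{Exponentially bounded sequences}

For $J = \C[s,t]$, the next lemma belongs to the theory of exponentially bounded positive definite functions \cite{BM84, MS84}. We include the standard argument, which does not need a unit. The bar denotes conjugation of coefficients, and $|p|^2 = p\overline{p}$.

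\begin{lem}\label{GNS}
Let $J$ be $\C[s,t]$ or $\C_0[s,t]$, and let $L > 0$. Let $\psi$ be a real $2$-sequence on $J$ such that $|\psi_{m,n}| \leq L^{m+n}$ and $\psi(|p|^2) \geq 0$ for all $p \in J$. Let $\mathcal{H}$ be the Hilbert space obtained from $J$ and the form $\langle p, q\rangle = \psi(p\overline{q})$ by separation and completion. Then multiplication by $s$ and by $t$ induces commuting self-adjoint operators $S$ and $T$ on $\mathcal{H}$ of norm at most $L$. In particular, $S$ and $T$ have a joint spectral measure $E$ supported in $[-L,L]^2$.
\end{lem}

\begin{proof}
The two multiplications commute and are symmetric for the form, so only the bound needs proof. Fix $p \in J$. By the Cauchy-Schwarz inequality, $\|s^kp\|^2 = \langle s^{2k}p, p\rangle \leq \|s^{2k}p\|\,\|p\|$. By induction,
$$\|sp\|^k \leq \|s^kp\|\,\|p\|^{k-1},\qquad k = 2, 4, 8, \dots.$$
Expanding $|p|^2$ in monomials gives $\|s^kp\|^2 = \psi(s^{2k}|p|^2) \leq C_pL^{2k}$, with $C_p$ independent of $k$. Taking $k$-th roots and letting $k \to \infty$, we get $\|sp\| \leq L\|p\|$. The same argument applies to $t$.
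\end{proof}

\section{Bi-free infinitely divisible distributions}

\subsection{A minimum principle}

The first two notions below are those of \cite[Definition 3.9]{GHM}.

\begin{defn}
A real $2$-sequence $\psi$ on $\C_0[s,t]$
\begin{enumerate}[$(1)$]
\item is \emph{conditionally positive semi-definite} if $\psi(|p|^2) \geq 0$ for all $p \in \C_0[s,t]$;
\item is \emph{conditionally bounded} if there is $L > 0$ with $|\psi(s^mt^n|p|^2)| \leq L^{m+n}\psi(|p|^2)$ for all $p \in \C_0[s,t]$ and $m, n \geq 0$;
\item satisfies the \emph{minimum principle} if $\psi(p) \geq 0$ for every real polynomial $p$ with $p(\zero) = 0$ and $p \geq 0$ on $\R^2$.
\end{enumerate}
\end{defn}

\begin{prop}\label{sep}
If $\psi$ satisfies the minimum principle, then $\widehat{\psi}(q) \geq 0$ for every real polynomial $q$ which is non-negative on $\R^2$.
\end{prop}

\begin{proof}
Suppose first that $\psi$ is integration against a finitely supported positive measure $\tau$. For $N > \tau(\R^2)$, the probability measure
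$$\nu_N = \Big(1 - \frac{\tau(\R^2)}{N}\Big)\delta_\zero + \frac{\tau}{N}$$
has moments $\psi_{m,n}/N$ for $m + n \geq 1$. By \eqref{CM} and \eqref{add}, the cumulants of $\nu_N^{\bfc N}$ are $\psi_{m,n} + O(1/N)$. Hence \eqref{MC} gives
$$\widehat{\psi}(q) = \lim_{N \to \infty}\int q\,d\nu_N^{\bfc N} \geq 0.$$

In general, let $W$ be the finite-dimensional space of real polynomials of degree at most $\deg q$ which vanish at $\zero$. The functionals just considered restrict to a convex cone $\mathcal{C}$ in the dual of $W$. By \eqref{MC}, $\widehat{\psi}(q)$ is a continuous function of $\psi|_W$, so it suffices to show that $\psi|_W$ lies in the closure of $\mathcal{C}$. If it did not, a separating hyperplane would give $p \in W$ with $\psi(p) < 0 \leq \int p\,d\tau$ for every $\tau$ as above. Taking for $\tau$ the point masses shows that $p \geq 0$ on $\R^2$, and this contradicts the minimum principle.
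\end{proof}

\subsection{Bi-free L\'{e}vy-Hin\v{c}in representations}

Assertions (1)--(3) and the last paragraph of the following statement make up \cite[Theorem 3.10]{GHM}, where it is also assumed that $\kappa_{2,0}, \kappa_{0,2} > 0$. Assertions (4) and (5) are intermediate steps of the proof. All integrals are over $\R^2$.

\begin{thm}\label{main}
For $\mu \in \Pc$ with bi-free cumulants $\kappa = \kappa^\mu$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item $\mu$ is $\bfc$-infinitely divisible.

\item $\kappa$ is conditionally positive semi-definite and conditionally bounded.

\item There are compactly supported finite positive Borel measures $\rho_1, \rho_2$ and a finite signed Borel measure $\rho$ on $\R^2$ with
\begin{gather}
|\rho(\{\zero\})|^2 \leq \rho_1(\{\zero\})\,\rho_2(\{\zero\}),\label{atom}\\
t\rho_1 = s\rho,\qquad s\rho_2 = t\rho,\label{rel}
\end{gather}
such that, for $(z,w)$ near $\zero$,
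\begin{equation}\label{LH}
\mathcal{R}_\mu(z,w) = z\mathcal{R}_1(z) + w\mathcal{R}_2(w) + \int\frac{zw}{(1-zs)(1-wt)}\,d\rho(s,t),
\end{equation}
where
$$\mathcal{R}_1(z) = \kappa_{1,0} + \int\frac{z\,d\rho_1(s,t)}{1-zs},\qquad \mathcal{R}_2(w) = \kappa_{0,1} + \int\frac{w\,d\rho_2(s,t)}{1-wt}.$$

\item $\kappa$ satisfies the minimum principle.

\item $\kappa$ is conditionally positive semi-definite.
\end{enumerate}
In this case \eqref{LH} continues $\mathcal{R}_\mu$ analytically to $(\C \setminus \R)^2$. Moreover, $\mathcal{R}_1$ and $\mathcal{R}_2$ are the free $\mathcal{R}$-transforms of the marginals of $\mu$, and these are $\boxplus$-infinitely divisible.
\end{thm}

\begin{proof}
We begin by restating \eqref{LH}. Let $\rho_1, \rho_2, \rho$ be measures of the kind described in (3) which satisfy \eqref{rel}, and put $\sigma = \rho_1 + \rho_2$. Multiplying the relations \eqref{rel} by $s$ and by $t$ gives
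\begin{equation}\label{sigma}
(s^2+t^2)\rho_1 = s^2\sigma,\qquad (s^2+t^2)\rho = st\,\sigma,\qquad (s^2+t^2)\rho_2 = t^2\sigma.
\end{equation}
In particular, $\rho$ has compact support. For such measures, \eqref{LH} is equivalent to
\begin{equation}\label{mom}
\kappa(s^2q) = \int q\,d\rho_1,\qquad \kappa(stq) = \int q\,d\rho,\qquad \kappa(t^2q) = \int q\,d\rho_2
\end{equation}
for all real polynomials $q$. Indeed, on comparing Taylor coefficients, \eqref{LH} says that the middle identity holds for all $q$, the first for $q = s^m$, and the last for $q = t^n$. The remaining cases then follow from \eqref{rel}: we have $\int tq\,d\rho_1 = \int sq\,d\rho = \kappa(s^2tq)$, and likewise for $\rho_2$.

Fix $L$ as in \eqref{growth}. We prove $(1) \Rightarrow (5) \Rightarrow (2) \Rightarrow (3) \Rightarrow (4) \Rightarrow (1)$.

\smallskip
$(1) \Rightarrow (5)$. An $N$-th root $\mu_N$ has cumulants $\kappa/N$. By \eqref{MC}, its moments are $\kappa_{m,n}/N + O(1/N^2)$ for $m + n \geq 1$. Thus $\kappa(|p|^2) = \lim_N N\int|p|^2\,d\mu_N \geq 0$ for $p \in \C_0[s,t]$.

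\smallskip
$(5) \Rightarrow (2)$. Lemma \ref{GNS} applies to $\kappa$ on $\C_0[s,t]$, and yields
$$|\kappa(s^mt^n|p|^2)| = |\langle S^mT^np, p\rangle| \leq L^{m+n}\kappa(|p|^2).$$

\smallskip
$(2) \Rightarrow (3)$. Apply Lemma \ref{GNS} to $\kappa$ again, and let $f, g \in \mathcal{H}$ be the classes of $s$ and $t$. For Borel sets $B \subset \R^2$, put
$$\rho_1(B) = \langle E(B)f, f\rangle,\qquad \rho(B) = \Re\langle E(B)f, g\rangle,\qquad \rho_2(B) = \langle E(B)g, g\rangle.$$
These measures are supported in $[-L,L]^2$ and satisfy \eqref{mom} by the spectral theorem. The Cauchy-Schwarz inequality for $E(\{\zero\})f$ and $E(\{\zero\})g$ gives \eqref{atom}. Finally, $Tf = Sg$, since both are the class of $st$. Taking the real part of the inner product of this identity with $E(B)f$, and then with $E(B)g$, gives the two relations \eqref{rel}.

\smallskip
$(3) \Rightarrow (4)$. Let $p \geq 0$ be a real polynomial with $p(\zero) = 0$. As $p$ has a minimum at $\zero$, it has no linear terms, so $p = s^2a + 2stb + t^2c$ with real polynomials $a, b, c$. By \eqref{mom}, $\kappa(p)$ is the total mass of the signed measure
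$$\omega = a\rho_1 + 2b\rho + c\rho_2.$$
By \eqref{sigma}, $(s^2+t^2)\omega = p\sigma$, so $\omega$ is positive on $\R^2 \setminus \{\zero\}$. At the origin,
$$\omega(\{\zero\}) = \operatorname{tr}\left[\begin{pmatrix} a(\zero) & b(\zero)\\ b(\zero) & c(\zero)\end{pmatrix}\begin{pmatrix} \rho_1(\{\zero\}) & \rho(\{\zero\})\\ \rho(\{\zero\}) & \rho_2(\{\zero\})\end{pmatrix}\right].$$
The first matrix is positive semi-definite because it is half the Hessian of $p$ at a minimum, and the second is so by \eqref{atom}. Hence $\omega(\{\zero\}) \geq 0$, and $\kappa(p) \geq 0$.

\smallskip
$(4) \Rightarrow (1)$. Fix $N \geq 1$. The sequence $\psi = \kappa/N$ satisfies the minimum principle, so $\widehat{\psi}(|p|^2) \geq 0$ for all $p \in \C[s,t]$ by Proposition \ref{sep}. Also $|\widehat{\psi}_{m,n}| \leq (4L)^{m+n}$ by \eqref{MC} and \eqref{growth}. Apply Lemma \ref{GNS} to $\widehat{\psi}$ on $\C[s,t]$, and put $\mu_N(B) = \langle E(B)1, 1\rangle$. Then $\mu_N \in \Pc$ has moments $\widehat{\psi}$, and therefore cumulants $\kappa/N$. By \eqref{add}, $\mu_N^{\bfc N} = \mu$.

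\smallskip
It remains to prove the last assertions. If $\rho_1, \rho_2, \rho$ are supported in $[-r,r]^2$ with $r > 0$, then the right-hand side of \eqref{LH} is analytic on $D \times D$, where $D = \C \setminus \{x \in \R : |x| \geq 1/r\}$. This domain contains $\zero$ and $(\C \setminus \R)^2$. Setting $w = 0$ in \eqref{LH} gives $\mathcal{R}_1(z) = \sum_{m \geq 0}\kappa_{m+1,0}z^m$, which is the free $\mathcal{R}$-transform of the first marginal of $\mu$. The first marginal of $\mu_N$ has free cumulants $\kappa_{m,0}/N$, so it is an $N$-th $\boxplus$-root of that marginal. The same holds for $\mathcal{R}_2$ and the second marginal.
\end{proof}

\begin{rmk}
The steps $(3) \Rightarrow (4) \Rightarrow (1)$ also prove existence. Given two real numbers $\kappa_{1,0}, \kappa_{0,1}$ and measures as in (3) satisfying \eqref{atom} and \eqref{rel}, define $\kappa$ by the Taylor coefficients of the right-hand side of \eqref{LH}. Then \eqref{mom} holds, and $|\kappa_{m,n}| \leq L^{m+n}$ for some $L$. Nothing else about $\kappa$ was used to construct the measures $\mu_N$. Thus $\mu_1$ is a $\bfc$-infinitely divisible measure with the prescribed $\mathcal{R}$-transform.
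\end{rmk}

\begin{exmp}
Take $\kappa_{1,0} = \kappa_{0,1} = 1$, $\rho_1 = \delta_{(1,0)}$, $\rho_2 = \delta_{(0,1)}$, and $\rho = 0$. The resulting measure has
$$\mathcal{R}_\mu(z,w) = \frac{z}{1-z} + \frac{w}{1-w},$$
and its marginals are free Poisson distributions. The jumps lie on the coordinate axes, where they are not detected by the truncations of $\rho/(st)$ used in \cite{GHM}. The identity $(s^2+t^2)\omega = p\sigma$ covers such jumps with no separate argument.
\end{exmp}

\end{document}
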